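\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\def\d{{\rm d}}
\def\eps{\epsilon}
\def\cK{{\cal K}}
\def\cB{{\cal B}}
\def\cO{{\cal O}}
\def\nn{\nonumber}

\title{Threshold Resummation beyond Leading Logarithms in the Quark-Gluon
 Channel of Slepton-Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resum the four highest towers of threshold logarithms,
$\alpha_s^n\ln^{2n-1-k}N/N$ with $k=0,\dots,3$, in the quark-gluon channel of
slepton-pair and slepton-sneutrino production. Only the first tower was known
to all orders, for these processes and for the Drell-Yan process itself. The
ratio of the bare quark-gluon and quark-antiquark cross sections depends on
two scales instead of three. We show that its derivative with respect to the
invariant mass exponentiates at every logarithmic order, give the
next-to-leading logarithmic exponent in closed form, and recover from this
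derivative both the $\overline{\rm MS}$ cross section and the splitting
function $P_{qg}$. The resummation of the latter is thereby extended from
three towers to four. Squark and gluino loops cancel in the ratio, so the four
towers are complete in SUSY-QCD with general squark mixing. The results are
analytic and reproduce known two-, three- and four-loop coefficients that were
not used as input.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}

Supersymmetric (SUSY) extensions of the Standard Model \cite{MSSM} contain
scalar partners of the leptons. At hadron colliders these sleptons would be
pair-produced through a virtual photon, $Z^0$- or $W^\pm$-boson. A search
limits their masses only as precisely as the cross section is known, and
heavier sleptons are produced closer to the partonic threshold, where the
perturbative series contains large logarithms.

The cross section is known at leading order \cite{Dawson} and at
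next-to-leading order (NLO) in QCD and SUSY-QCD \cite{NLO}. Bozzi, Fuks and
Klasen \cite{BFK} added squark mixing and applied threshold resummation
\cite{SCT} at next-to-leading logarithmic (NLL) accuracy. They also kept terms
suppressed by one power of the Mellin variable $N$, and described the
quark-gluon channel through its $\cO(\alpha_s)$ term $\ln N/N$. At leading
power in $1/N$, the accuracy has since been raised by two logarithmic orders
\cite{BNV}, and the resummation has been matched to approximate NNLO
\cite{FKS}. At next-to-leading power, leading logarithms (LL) have recently
been included \cite{BKR}.

This last limitation is shared by the Drell-Yan process. The LL terms of order
$1/N$ were resummed for the quark-antiquark channel in \cite{diag}. For the
quark-gluon channel they were found by Lo Presti, Almasy and Vogt \cite{LAV}
and derived diagrammatically in \cite{BVW}. Standard renormalization-group
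methods are obstructed by divergent convolution integrals; see
\cite{BSS,Bijleveld} for the present status. The alternative method of
$d$-dimensional mass factorization \cite{Vogt10} yields three towers in
deep-inelastic scattering and for the off-diagonal splitting functions
\cite{ASV,ALV}. For Drell-Yan it stopped at one, because the bare cross
section at order $\alpha_s^n$ contains $2n-1$ unknown coefficients per tower
rather than $n$ \cite{LAV}.

In this paper, we remove that obstacle. By the bare factorization formula of
Broggio, Jaskiewicz and Vernazza \cite{BJV}, both channels have the same hard
function, so the hard scale drops out of their ratio. The remaining two-scale
problem can be solved to all orders. The use of pole cancellation follows
\cite{FR,Vogt10,ASV,Beneke20}, and the use of a mass derivative is modelled on
physical evolution kernels \cite{FR,SMVV}. The new results are the
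exponentiation formula, Eqs.\ (\ref{eq:exp}) and (\ref{eq:Knll}), the
expression (\ref{eq:master}) for four towers of $P_{qg}$, and the resummed
cross section, Eqs.\ (\ref{eq:res})--(\ref{eq:R1}).

Sec.\ \ref{sec:2} states the published results on which we rely. The
resummation is derived in Sec.\ \ref{sec:3} and expanded and tested in Sec.\
\ref{sec:4}, and Sec.\ \ref{sec:5} contains our conclusions. The collinear
function is treated in App.\ \ref{sec:a}, and two integrals needed for
$P_{qg}$ are evaluated in App.\ \ref{sec:b}.

\section{Slepton-Pair Production near Threshold in $d$ Dimensions}
\label{sec:2}

We consider a slepton pair, or a slepton and a sneutrino, of invariant mass
$M$, produced through quark-antiquark annihilation into an electroweak boson.
Loop-induced gluon fusion is not included. Partonic cross sections are divided
by the Born cross section, which carries the electroweak couplings and slepton
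masses \cite{BFK}. Moments are taken with $\int_0^1\d z\,z^{N-1}$, where
$z=M^2/s$. We set $\mu_F=\mu_R=M$, $T_R=1/2$, $d=4-2\eps$ and
\begin{equation}
 L=\ln N+\gamma_E,\qquad m=\ln M^2,\qquad u=m-L,\qquad v=m-2L .
\end{equation}
Thus $e^m$, $e^u$ and $e^v$ are the hard, collinear and soft virtualities. The
coupling $a(t)=\alpha_s(e^t)/(4\pi)$ obeys $\d a/\d t=-a\,[\eps+b(a)]$, with
$b=\beta_0a+\beta_1a^2+\dots$, $\beta_0=\frac{11}{3}C_A-\frac23n_f$ and
$\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_An_f-2C_Fn_f$. We write $a$, $a_u$,
$a_v$ for $a(m)$, $a(u)$, $a(v)$, and $a_0$ for the bare coupling with the
$\overline{\rm MS}$ factors absorbed. Squarks and gluinos are decoupled from
$\alpha_s$ and from the parton densities. All identities are meant order by
order in the coupling.

\subsection{Bare Cross Sections}
\label{sec:2a}

Our starting point is the factorization formula of \cite{BJV}, derived there
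to all orders in soft-collinear effective theory and verified at NNLO. At the
first non-vanishing power of $\Omega=M(1-z)$ in each channel, the bare cross
sections are
\begin{equation}
 \label{eq:fact}
 W_{q\bar q}=H\,S_0(\Omega),\qquad
 W_{g\bar q}=H\int\d\omega\,\d\omega'\,J^*(-M\omega')\,J(-M\omega)\,
 S(\Omega,\omega,\omega'),
\end{equation}
and $W_{qg}=W_{g\bar q}$. The integrals are performed in $d$ dimensions, where
they exist. The hard function $H$ is the same in both channels. It contains
all squark and gluino loops, since a heavy particle of mass $\tilde m$ affects
the other factors only through powers of $M^2/(N\tilde m^2)$. The soft
functions are $S_0=\delta(1-z)+\cO(a_0)$ and
\begin{equation}
 \label{eq:S1}
 S=a_0\,\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\,
 \frac{\delta(\omega-\omega')\,\theta(\omega)\,\theta(\Omega-\omega)}
 {\omega^{1+\eps}\,(\Omega-\omega)^{\eps}}+\cO(a_0^2),
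\end{equation}
where the displayed term describes one soft antiquark with light-cone momenta
$\omega$ and $\Omega-\omega$. The collinear function $J(p^2)=1+\cO(a_0)$ is
the radiative jet function of Liu, Neubert, Schnubel and Wang \cite{LNSW}. It
is a series in $a_0(-p^2-i0)^{-\eps}$ with real coefficients. Its two-loop
value and evolution equation are quoted in App.\ \ref{sec:a}.

By dimensional analysis, a term of $W_{g\bar q}/H$ with $j$ collinear and $k$
soft powers of $a_0$ is proportional to $(M\Omega)^{-j\eps}\Omega^{-2k\eps}$.
At large $N$ its moment is a function of $\eps$ times $x^jy^k/N$, where
\begin{equation}
 x=a_0\,e^{-\eps u},\qquad y=a_0\,e^{-\eps v}.
\end{equation}
The moment of $S_0$ is a series in $y$ alone. We call a power series in $x$
and $y$ a {\em two-scale series} if its coefficients are Laurent series in
$\eps$ that depend on neither $N$ nor $M$. Then
\begin{equation}
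 \label{eq:F}
 F=N\,\frac{W_{g\bar q}(N)}{W_{q\bar q}(N)}
 =\sum_{j\geq0}\sum_{k\geq1}F_{jk}(\eps)\,x^jy^k
\end{equation}
is such a series. It is divisible by $y$ and independent of the SUSY spectrum.

\subsection{Mass Factorization}
\label{sec:2b}

Up to higher powers of $1/N$, the finite cross sections $\hat\sigma$ are
defined by \cite{LAV}
\begin{equation}
 \label{eq:mf}
 W_{q\bar q}=\hat\sigma_{q\bar q}\,Z_{qq}^2,\qquad
 W_{g\bar q}=\hat\sigma_{qg}\,Z_{gg}Z_{qq}+\hat\sigma_{q\bar q}\,Z_{qg}Z_{qq},
 \qquad \frac{\d Z}{\d m}=P\,Z .
\end{equation}
The diagonal splitting functions are linear in $L$ at large $N$
\cite{Korchemsky}, so that
\begin{equation}
 G=P_{qq}-P_{gg}=A(a)\,L+B(a),\qquad A=c\,a\,(1+Ka+\dots),\qquad
 B=B_1a+B_2a^2+\dots
\end{equation}
The coefficients are \cite{FP,VMV}
\begin{align}
 c&=4(C_A-C_F),\qquad K=\left(\tfrac{67}{9}-2\zeta_2\right)C_A
 -\tfrac{10}{9}n_f,\qquad B_1=f-\beta_0,\qquad f=3C_F,\\
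 B_2&=C_F^2\left(\tfrac32-12\zeta_2+24\zeta_3\right)
 +C_FC_A\left(\tfrac{17}{6}+\tfrac{44}{3}\zeta_2-12\zeta_3\right)
 -C_A^2\left(\tfrac{32}{3}+12\zeta_3\right)
 +C_Fn_f\left(\tfrac53-\tfrac83\zeta_2\right)+\tfrac83C_An_f .\nn
\end{align}
The two quantities to be resummed are
\begin{equation}
 r=N\,\frac{\hat\sigma_{qg}}{\hat\sigma_{q\bar q}}=\sum_{n\geq1}a^nr_n,\qquad
 p=N\,P_{qg}=\sum_{n\geq1}a^np_n ,
\end{equation}
where $P_{qg}$ refers to a single quark species. The $r_n$ are regular at
$\eps=0$, and the $p_n$ do not depend on $\eps$.

Let $p_{nj}$ and $r_{nj}$ be the coefficients of $L^j$ in $p_n$ and $r_n$ at
$\eps=0$. We take three of them from fixed-order calculations. The two- and
three-loop splitting functions \cite{FP,VMV} give
\begin{align}
 \label{eq:p20}
 p_{20}&=2C_A+(5-2\zeta_2)\,C_F,\\
 p_{31}&=C_A^2\left(\tfrac{475}{27}-\tfrac{11}{3}\zeta_2
 -\tfrac{104}{3}\zeta_3\right)
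 -C_AC_F\left(\tfrac{952}{27}+\tfrac23\zeta_2-\tfrac{280}{3}\zeta_3\right)
 +C_F^2\left(17+3\zeta_2-\tfrac{176}{3}\zeta_3\right)\nn\\
 &\quad-C_An_f\left(\tfrac{76}{27}-\tfrac23\zeta_2\right)
 +C_Fn_f\left(\tfrac{94}{27}+\tfrac23\zeta_2\right).
 \label{eq:p31}
\end{align}
The third constant, $r_{20}$, equals the coefficient of $a^2L^0/N$ in the NNLO
Drell-Yan cross section $\hat\sigma_{qg}$ of \cite{HNM}. We keep it as a
symbol. Both $p_{31}$ and $r_{20}$ enter only the fourth tower.

\section{Threshold Resummation at Next-to-Leading Power}
\label{sec:3}

\subsection{Exponentiation in Mellin $N$-Space}
\label{sec:3a}

For a series $g(a)$ without constant term, define
\begin{equation}
 \label{eq:I}
 I_g(t)=\int_t^\infty\d t'\,g(a(t'))
 =\int_0^{a(t)}\frac{\d a'\,g(a')}{a'\,[\eps+b(a')]} .
\end{equation}
This is a series in $X(t)=a_0e^{-\eps t}$, computed term by term from
$\int_t^\infty\d t'X^n(t')=X^n(t)/(n\eps)$. Eq.\ (\ref{eq:mf}) gives
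\begin{equation}
 F=r\,U+V,\qquad U=\frac{Z_{gg}}{Z_{qq}}=e^{L\,I_A(m)+I_B(m)},\qquad
 V=N\frac{Z_{qg}}{Z_{qq}},
\end{equation}
with $\d U/\d m=-GU$ and $\d V/\d m=pU$. The additive counterterm $V$ is
removed by differentiating at fixed $a_0$ and $N$:
\begin{equation}
 \label{eq:K}
 \Phi\equiv\frac{\d F}{\d m}=U\,\cK,\qquad
 \cK=p-\left[G+(\eps+b)\,a\,\partial_a\right]r .
\end{equation}
The kernel $\cK=\sum_na^n\cK_n$ is finite at $\eps=0$, and $\Phi$ is a
two-scale series divisible by $y$.

The factor $U$ is not a two-scale series, but it differs from one only by a
finite factor. Let
\begin{equation}
 \label{eq:E}
 E=\exp\left[\int_v^u\d t\,I_A(t)+I_B(v)\right],\qquad
 \eta=I_A(v)-I_A(u)=\int_v^u\d t\,A(a(t)) .
\end{equation}
Each of $\ln E$ and $\eta$ is a series in $x$ plus a series in $y$. Moreover
\begin{equation}
 \label{eq:Sud}
 {\cal S}\equiv\ln\frac EU=\int_v^u\d t\int_t^m\d t'\,A(a(t'))
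 +\int_v^m\d t\,B(a(t))
\end{equation}
has no poles at fixed $a$ and $L$. Hence
$\phi=\Phi/(a_vE)=\cK\,e^{-\cal S}/a_v$ is a two-scale series without poles at
fixed $a$ and $L$.

Since $a_v=y+\dots$ and $\eta=c\,(y-x)/\eps+\dots$, with $c\neq0$, we can
change variables and write $\phi=\sum\phi_{jk}(\eps)\,\eta^ja_v^k$. None of
the $\phi_{jk}$ has a pole. Suppose otherwise. Let $n$ be the lowest degree
$j+k$ at which a pole occurs, let $\eps^{-l}$ be the strongest pole at this
degree, and let $\varphi_j$ be its coefficient in $\phi_{j,n-j}$. At fixed $a$
and $L$, both $a_v$ and $\eta$ are free of poles, and at $\eps=0$ they start
with $a$ and $caL$. The coefficient of $a^n\eps^{-l}$ in $\phi$ is therefore
$\sum_j\varphi_j\,(cL)^j$. It must vanish for all $L$, which forces all
$\varphi_j=0$, a contradiction. We have thus shown that
\begin{equation}
 \label{eq:exp}
 \cK=a_v\,e^{\cal S}\,\phi(\eta,a_v,\eps),
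\end{equation}
where $\phi$ is an ordinary power series in its three arguments. At $\eps=0$,
all double logarithms of the kernel come from ${\cal S}$, and $\phi$ contains
at most one logarithm per loop.

\subsection{The Single-Logarithmic Function}
\label{sec:3b}

The function $\phi(\eta,0,\eps)$ is fixed by the part of $\Phi$ linear in $y$,
for which the lowest-order soft function suffices. Write
$J^2(-e^u)=\sum_jJ^{[j]}x^j$. At large $N$, the moment becomes
$\int_0^\infty(\d\Omega/M)\,e^{-N\Omega/M}$, and the integrals over $\omega$
and $\Omega-\omega$ in Eqs.\ (\ref{eq:fact}) and (\ref{eq:S1}) factorize. They
give $F_{j1}=J^{[j]}e^{-(j+1)\eps\gamma_E}\,\Gamma(-(j+1)\eps)$, so that
\begin{equation}
 \label{eq:lin}
 \Phi=y\,\hat\Gamma(\eps+\eps\,x\partial_x)\,J^2+\cO(y^2),\qquad
 \hat\Gamma(s)=e^{-\gamma_Es}\,\Gamma(1-s).
\end{equation}
In App.\ \ref{sec:a} we evaluate this with the evolution equation of $J$ and
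find
\begin{equation}
 \label{eq:phi0}
 \phi(\eta,0,0)=e^{-\gamma_E\eta}\,\Gamma(1-\eta)
 \left[e^{\gamma_E\eta}\,\frac{\Gamma(1+\eta/2)}{\Gamma(1-\eta/2)}
 \right]^{2\rho},\qquad \rho=\frac{C_F-C_A/2}{C_F-C_A}.
\end{equation}
For $\eps=0$ and fixed $\lambda=\beta_0aL$, the complete NLL kernel is
therefore
\begin{align}
 \label{eq:Knll}
 \cK&=a\,(1-2\lambda)^{-f/\beta_0}\,e^{\Sigma(2\lambda)-\Sigma(\lambda)}\;
 \phi\left(\frac{c}{\beta_0}\ln\frac{1-\lambda}{1-2\lambda},0,0\right)
 \left[1+\cO(a)\right],\\
 \Sigma(\lambda)&=\frac{c}{\beta_0^2a}\left[\lambda+(1-\lambda)\ln(1-\lambda)
 \right]+\frac{c\,(\beta_1-K\beta_0)}{\beta_0^3}\left[\lambda+\ln(1-\lambda)
 \right]+\frac{c\beta_1}{2\beta_0^3}\ln^2(1-\lambda).\nn
\end{align}

To count towers, we assign the {\em weight} $2n-j+l$ to $a^nL^j\eps^l$.
Successive towers then differ by one unit of weight, $\eta$ and $\eps$ start
at weight one, and $a_u$ and $a_v$ start at weight two. Four towers require
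$\phi$ through weight three, where it reads
\begin{equation}
 \label{eq:phi3}
 \ln\phi=\frac{\zeta_2}{2}(\eps+\eta)^2+\frac{\zeta_3}{3}(\eps+\eta)^3
 -\frac{\rho\,\zeta_3}{6}\,\eta^3
 +a_u\left(\frac c2+k_1\eta+k_2\eps\right)+a_v\,(s_0+s_1\eta+s_2\eps).
\end{equation}
The first four terms are derived at $a_v=0$ in App.\ \ref{sec:a}, with
\begin{equation}
 \label{eq:k12}
 k_1=\frac{\beta_0}{2}(1+\zeta_2)-c\,\zeta_3-\frac{\kappa}{c},\qquad
 k_2=c\,(1+\zeta_3)
\end{equation}
and $\kappa$ from Eq.\ (\ref{eq:kappa}). The argument of Sec.\ \ref{sec:3a}
shows that $a_u$ is itself a power series in $\eta$, $a_v$ and $\eps$. The
last term is therefore the most general remainder.

The constants $s_i$ follow from the order-$a^n$ term of Eq.\ (\ref{eq:K}),
\begin{equation}
 \label{eq:rec}
 p_n-n\,\eps\,r_n=\cK_n+\left[cL+B_1+(n-1)\beta_0\right]r_{n-1}
 +\left[cKL+B_2+(n-2)\beta_1\right]r_{n-2}+\dots
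\end{equation}
Setting $\eps=0$ gives $p_n$, and the remainder gives $r_n$. The
$d$-dimensional kernel thus determines both $p$ and $r$, weight by weight.
From Eqs.\ (\ref{eq:exp}) and (\ref{eq:phi3}),
$\cK_1=e^{2\eps L}\,\hat\Gamma(\eps)$ and
\begin{equation}
 \cK_2=\tfrac32cL^2+2fL+\tfrac c2+s_0+\eps\left[\tfrac{25}{6}cL^3+6fL^2
 +\left(\tfrac32c+\zeta_2c+4s_0\right)L+k_2+s_2\right]+\cO(\eps^2).
\end{equation}
At $\eps=0$, the coefficient of $L$ in $\cK_3$ is
$f(c+2s_0)+2B_2+2\beta_1+\beta_0(\frac c2+2s_0)+c\,(k_1+s_1)$. Eq.\
(\ref{eq:rec}) for $n\leq3$ then yields
\begin{equation}
 \label{eq:s}
 s_0=p_{20}-\frac c2,\qquad
 k_2+s_2=\frac{\zeta_2}{2}f-2r_{20},\qquad
 k_1+s_1=\frac{p_{31}}{c}-r_{20}-\frac f4(1-\zeta_2)
 +\frac{\beta_0}{4}(1+\zeta_2).
\end{equation}
All parameters are now fixed. In four dimensions and through weight three,
$\cK=a\exp(\sum_{n=1}^4a^nh_n)$ with
\begin{align}
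 h_1&=\tfrac32cL^2+2fL+p_{20},\nn\\
 h_2&=\tfrac76c\beta_0L^3+\left(\tfrac32cK+2f\beta_0+\tfrac12\zeta_2c^2\right)
 L^2+\left[2B_2+2\beta_1+2\beta_0p_{20}+p_{31}-c\,r_{20}
 -\tfrac c4(1-\zeta_2)(f+\beta_0)\right]L,\nn\\
 h_3&=\tfrac54c\beta_0^2L^4+\left[\tfrac76c\,(\beta_1+2K\beta_0)
 +\tfrac83f\beta_0^2+\tfrac32\zeta_2c^2\beta_0
 +\tfrac16(2-\rho)\,\zeta_3c^3\right]L^3,\nn\\
 h_4&=\tfrac{31}{20}c\beta_0^3L^5 .
 \label{eq:h}
\end{align}

\subsection{Resummation of the Splitting Function}
\label{sec:3c}

The recursion (\ref{eq:rec}) can be solved in closed form. Let
$\delta=1/(cL)$, and for $g=\cO(a)$ define
\begin{equation}
 \langle g\rangle=\int_0^\infty\frac{\d a}{a}\,\frac{U}{1+b/\eps}\;g .
\end{equation}
Here the factor $e^{caL/\eps}$ of $U$ is kept, the rest of the integrand is
expanded in $a$, and each term is integrated for $\eps<0$ with
$\int_0^\infty\d a\,a^{n-1}e^{caL/\eps}=(n-1)!\,(-\eps\delta)^n$. In the
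expanded part of $U/(1+b/\eps)$, the term $a^n$ has at most $n$ inverse powers
of $\eps$ and $n/2$ powers of $L$. Each coefficient of $\eps^l\delta^k$ in
$\langle g\rangle$ is therefore a finite sum.

Since $a\,\partial_a\ln U=G/(\eps+b)$, the $r$-dependent part of Eq.\
(\ref{eq:K}) integrates to $\eps\int\d a\,\partial_a(Ur)=0$. Using
$\d a/[a(1+b/\eps)]=\d y/y$, we obtain
\begin{equation}
 \label{eq:sumrule}
 \sum_np_n\,\langle a^n\rangle=\langle\cK\rangle
 =\int_0^\infty\frac{\d y}{y}\,\Phi .
\end{equation}
As $\langle a^n\rangle$ starts at order $\eps^n$, this equation determines
every $p_n$. Both sides are evaluated in App.\ \ref{sec:b}. Comparing powers
of $\eps$ gives, for all $n\geq1$ and through relative order $\delta^3$,
\begin{equation}
 \label{eq:master}
 p_n+e_n\,p_{n-1}=\frac{(cL^2)^{n-1}}{(n-1)!}\,
 \prod_{i=0}^{n-1}\left[1+\delta\,(B_1+i\beta_0)\right]\,
 \sum_{k=0}^3(-\delta)^k\,[\xi^{n-2-k}]\;\nu\,Q_k(\nu).
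\end{equation}
Here $p_0=0$, $\nu=1/(e^\xi-1)$, and $[\xi^j]$ extracts the coefficient of
$\xi^j$ in the Laurent expansion at $\xi=0$. The other ingredients are
\begin{equation}
 \label{eq:en}
 e_n=-\frac n2K+\frac n2\,\delta\left[KB_1-B_2
 +\frac{n-2}{3}(K\beta_0-2\beta_1)\right]
\end{equation}
and
\begin{align}
 Q_0&=1,\qquad Q_1=-\tfrac12\beta_0+B_1\nu,\nn\\
 Q_2&=\tfrac1{12}\beta_0^2-\tfrac12cK+\tfrac12c^2(1+\zeta_2)
 +\left[\beta_0^2-\tfrac32\beta_0f+c\,(p_{20}-K)\right]\nu+B_1^2\nu^2,\nn\\
 Q_3&=-\tfrac1{24}\beta_0^3+c\left(\tfrac16K\beta_0-\tfrac13\beta_1+2\kappa
 \right)-\tfrac34c^2\beta_0(1+\zeta_2)
 +c^3\left[1+\left(\tfrac73+\rho\right)\zeta_3\right]\nn\\
 &\quad+\Big\{\tfrac{13}{12}\beta_0^2f-\tfrac7{12}\beta_0^3
 +c\left[K\left(2\beta_0-\tfrac32f\right)-\beta_1-\tfrac32\beta_0p_{20}
 -2p_{31}\right]+\tfrac32c^2f(1+\zeta_2)\Big\}\,\nu\nn\\
 &\quad+\Big\{4\beta_0^2f-3\beta_0f^2-\tfrac32\beta_0^3
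 +c\left[K(2\beta_0-3f)+B_2+p_{20}(2f-\beta_0)\right]\Big\}\,\nu^2
 +B_1^3\nu^3 .
 \label{eq:Q}
\end{align}
We write $\nu=\sum_{j\geq0}\nu_j\,\xi^{j-1}$, so that the $j!\,\nu_j$ are the
Bernoulli numbers. Higher powers follow from
$\nu^{k+1}=-\nu^k-\partial_\xi\nu^k/k$. Every tower of $p$ is thus a finite
combination of derivatives and integrals of Vogt's entire function
\cite{Vogt10}
\begin{equation}
 \cB(w)=\sum_{j\geq0}\frac{\nu_j}{j!}\,w^j=1-\frac w2+\frac{w^2}{24}-\dots,
 \qquad w=c\,aL^2 .
\end{equation}
In particular,
\begin{equation}
 \label{eq:pnll}
 \frac pa=\cB+\delta\left[\left(f-\frac{\beta_0}{2}\right)
 \left(2w\cB'+\int_0^w\cB\right)+\frac{\beta_0}{2}\,w^2\cB''\right]
 +\cO(\delta^2).
\end{equation}
This derives the NLL expression that was inferred in \cite{ASV} from a
high-order expansion.

\subsection{Resummed Cross Section and Matching}
\label{sec:3d}

With $p$ and $\cK$ known, Eq.\ (\ref{eq:K}) at $\eps=0$ gives $r$
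algebraically. We substitute $a=cw\delta^2$ and expand
$(p-\cK)/a=\sum_k\delta^kD_k(w)$, using Eqs.\ (\ref{eq:h}) and
(\ref{eq:master}). The resummed quark-gluon cross section is
\begin{align}
 \label{eq:res}
 \hat\sigma_{qg}^{\rm(RES)}&=\frac{\hat\sigma_{q\bar q}^{\rm(RES)}}{N}\,
 \sum_{k=0}^3\frac{R_k(w)}{(cL)^{k+1}},\\
 \label{eq:Rk}
 R_k&=D_k-(B_1+\beta_0\,w\partial_w)\,R_{k-1}-cKw\,R_{k-2}
 -cw\,(B_2+\beta_1\,w\partial_w)\,R_{k-3},
\end{align}
with $R_k=0$ for $k<0$. The first two functions are
\begin{align}
 R_0&=\cB-e^{3w/2},\nn\\
 R_1&=\left(f-\frac{\beta_0}{2}\right)\int_0^w\cB+B_1\,(2w\cB'-\cB)
 +\frac{\beta_0}{2}\,w^2\cB''
 +e^{3w/2}\left[B_1+\left(\frac32\beta_0-2f\right)w-\frac76\beta_0w^2\right].
 \label{eq:R1}
\end{align}
The term $R_0$ is the LL result of \cite{LAV,BVW}, while $R_1$, $R_2$ and
$R_3$ are new.

If $\hat\sigma_{q\bar q}^{\rm(RES)}$ contains the leading-power NNLL exponent
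\cite{Vogt00} and the one-loop constant, Eq.\ (\ref{eq:res}) gives the
coefficients of $a^nL^{2n-1-k}/N$ exactly for $k=0,\dots,3$ and all $n$. The
SUSY spectrum enters only through that constant, which was computed with
squark mixing in \cite{BFK}. Two-loop SUSY-QCD corrections have weight four
and first affect the fifth tower.

Matching proceeds as in \cite{BFK}: one subtracts from Eq.\ (\ref{eq:res}) its
expansion to the available fixed order, inverts the Mellin transform and adds
the fixed-order cross section. Each term of the sum in Eq.\ (\ref{eq:res}) is
an entire function of $L$, because the $R_k$ are entire and the $r_n$ are
polynomials in $L$. It therefore adds no singularity apart from the cut of
$\ln N$, and the contour of the minimal prescription \cite{MP} is unchanged.

\section{Fixed-Order Expansions}
\label{sec:4}

\subsection{Splitting Function}
\label{sec:4a}

Eq.\ (\ref{eq:master}) gives $p_1=1$ and, omitting terms beyond the fourth
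tower,
\begin{align}
 p_2&=-\tfrac12cL^2+p_{20},\nn\\
 p_3&=\tfrac1{24}c^2L^4+\tfrac1{12}c\,(\beta_0-f)L^3
 -\tfrac12c\left[K+p_{20}-\tfrac12c\,(1+\zeta_2)\right]L^2+p_{31}L,\nn\\
 p_4&=\tfrac1{144}c^2(2f-\beta_0)L^5
 +\tfrac1{144}c\,\Big\{2c\left[5p_{20}+4K-3c\,(1+\zeta_2)\right]
 -(f-\beta_0)(f-2\beta_0)\Big\}L^4\nn\\
 &\quad+\tfrac16c\,\Big\{\tfrac13(\beta_0-f)(2K+p_{20})-\tfrac12B_2
 -2\kappa-2p_{31}+\tfrac14c\,(1+\zeta_2)(2f+\beta_0)
 -c^2\left[1+\left(\tfrac73+\rho\right)\zeta_3\right]\Big\}L^3 .
\end{align}
Negative powers of $L$ cancel, as they must. The three highest logarithms of
$p_3$ were not used as input and agree with \cite{VMV}. For $C_A=3$ and
$C_F=4/3$, and with $\ell=\ln(1-z)$, the four-loop term of $2n_fP_{qg}(z)$
becomes
\begin{align}
 &(1.8519\,n_f-0.41152\,n_f^2)\,\ell^5
 +(35.688\,n_f-3.5117\,n_f^2-0.08230\,n_f^3)\,\ell^4\nn\\
 &\quad+(-151.02\,n_f+28.599\,n_f^2-1.0974\,n_f^3)\,\ell^3+\cO(\ell^2).
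\end{align}
The first line agrees with \cite{SMVV,Falcioni}. The $n_f^3\ell^3$
coefficient, $\frac{160}{243}(C_F-C_A)$, belongs to the new fourth tower and
agrees with the large-$n_f$ calculation \cite{Davies}. We have not compared
the other two $\ell^3$ coefficients with the very recent complete four-loop
result \cite{fourloop}.

The inputs also satisfy a consistency condition. The one-loop term of $J$
vanishes for $C_A=C_F$, and so must the coefficient of $xy$ in $\ln(\Phi/y)$.
By Eq.\ (\ref{eq:phi3}) this requires $c\,(k_1-s_1)\to0$, so that Eqs.\
(\ref{eq:k12}) and (\ref{eq:s}) predict $p_{31}\to-2\kappa$. The independently
calculated Eqs.\ (\ref{eq:p31}) and (\ref{eq:kappa}) indeed give
$p_{31}=-2\kappa=-\frac23C_F(C_F-n_f)(1+2\zeta_2)$ in this limit.

\subsection{Partonic Cross Section}
\label{sec:4b}

At $\eps=0$ we find $r_1=-2L$ and
\begin{align}
 r_2&=-\tfrac{13}{12}cL^3-2fL^2
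 -\left[2p_{20}-\tfrac14c\,(1-\zeta_2)\right]L+r_{20},\nn\\
 r_3&=-\tfrac9{16}c^2L^5-\tfrac1{144}c\,(241f+91\beta_0)L^4
 -\left[\tfrac43f(f+\beta_0)+\tfrac1{18}c\,(19p_{20}+20K)
 +\tfrac1{24}c^2(1+19\zeta_2)\right]L^3\nn\\
 &\quad-\Big[2B_2+2\beta_1+2p_{20}(f+\beta_0)+\tfrac{11}{6}p_{31}
 +\tfrac13\kappa-\tfrac32c\,r_{20}-\tfrac12cf(1-\zeta_2)\nn\\
 &\qquad\quad-\tfrac14c\beta_0(2-\zeta_2)
 +\tfrac1{18}c^2(3+13\zeta_3)\Big]L^2+\cO(L),\nn\\
 r_4&=-\tfrac{1823}{8640}c^3L^7-\tfrac1{8640}c^2(7901f+5872\beta_0)L^6
 -\tfrac1{2880}c\,\Big\{3841f^2+6709f\beta_0+1486\beta_0^2\nn\\
 &\qquad\quad+5c\left[647K+326p_{20}+c\,(323\zeta_2-1)\right]\Big\}L^5
 +\cO(L^4).
 \label{eq:rn}
\end{align}
To return to $z$-space we use
\begin{equation}
 \ln\hat\sigma_{q\bar q}=a\left[8C_FL^2+16C_F(\zeta_2-1)+C_{\rm SUSY}\right]
 +a^2\left[\tfrac{16}{3}C_F\beta_0L^3+8C_FKL^2+\cO(L)\right]+\cO(a^3),
\end{equation}
where $a\,C_{\rm SUSY}$ is the relative one-loop squark-gluino correction of
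\cite{BFK}. The moments of $\ell^n$ follow from
$(1-z)^{-s}\to e^{sL}\hat\Gamma(s)/N$. The coefficient of $a^2$ in
$\hat\sigma_{qg}(z)$ is then
\begin{equation}
 \tfrac13(13C_A+35C_F)\,\ell^3-6C_F\,\ell^2
 +\left[(3-12\zeta_2)C_A-(21+8\zeta_2)C_F+2C_{\rm SUSY}\right]\ell+\cO(1).
\end{equation}
No NNLO cross section enters these three coefficients. For $C_{\rm SUSY}=0$
they agree with \cite{HNM}. The coefficient of $a^3$ is
\begin{align}
 &\left(9C_A^2+\tfrac{50}{3}C_AC_F+\tfrac{115}{3}C_F^2\right)\ell^5
 -\left[\tfrac{241}{12}C_AC_F+\tfrac{335}{12}C_F^2
 +\tfrac1{36}\beta_0\,(91C_A+293C_F)\right]\ell^4\nn\\
 &+\Big[C_A^2\left(\tfrac{3418}{81}-\tfrac{776}{9}\zeta_2\right)
 +C_AC_F\left(\tfrac{5402}{81}-\tfrac{1316}{9}\zeta_2\right)
 -C_F^2\left(\tfrac{964}{9}+\tfrac{1940}{9}\zeta_2\right)\nn\\
 &\qquad-\tfrac1{81}n_f\,(400C_A+1256C_F)
 +\tfrac13(13C_A+35C_F)\,C_{\rm SUSY}\Big]\ell^3+\cO(\ell^2).
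\end{align}
We have not compared this expression with the N$^3$LO Drell-Yan calculation
\cite{DDM}.

A third-order test of the method is provided by the quark-gluon channel of
Higgs production, if the analogue of Eq.\ (\ref{eq:F}) is assumed. There
$c=4(C_F-C_A)$ and $f=2\beta_0-3C_F$, and the overall factor is $2C_F$. The
$d$-dimensional one-loop cross section and the two-loop $P_{gq}$ fix
$\ln\phi=-\eps+(6C_F-2\beta_0)\,\eta/c$ at weight one. Through Eq.\
(\ref{eq:rec}), this adds $1$ to $r_{10}$, $-\frac14c-\frac74(6C_F-2\beta_0)$
to $r_{22}$, and $\frac1{72}c^2-\frac{10}{9}c\,(6C_F-2\beta_0)$ to $r_{34}$.
The coefficient of $a^3\ell^4$ in the cross section becomes
\begin{equation}
 2C_F\left[\tfrac1{36}(C_A-C_F)(253\beta_0+229C_F+8C_A)+40C_A^2-44C_AC_F
 -\tfrac{44}{3}C_A\beta_0\right],
\end{equation}
in agreement with the direct N$^3$LO calculation \cite{Higgs}.

\section{Conclusions}
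\label{sec:5}

Starting from the bare factorization formula of \cite{BJV}, we have shown that
the mass derivative of the ratio of the quark-gluon and quark-antiquark cross
sections exponentiates to all logarithmic orders. This raises the number of
resummed towers from one to four in the quark-gluon channel of slepton-pair
production, and from three to four in $P_{qg}$. The ratio is independent of
the hard process, so the same functions $R_k$ apply to lepton pairs.

The accuracy of the cross section and of $P_{qg}$ is defined at fixed
$\alpha_s\ln^2N$. Only the kernel has been obtained at fixed $\alpha_s\ln N$.
We have not treated the subleading $1/N$ logarithms of the quark-antiquark
channel, nor evaluated the numerical effect on hadronic cross sections.

\appendix
\section{The Collinear Function}
\label{sec:a}

In this appendix $y=0$, so that $\eta=-I_A(u)$ and $E$ reduces to
\begin{equation}
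 E_0=\exp\left[-\int_u^\infty\d t\,I_A(t)\right]
 =\exp\left[-\frac{c\,x}{\eps^2}-\frac{c\,x^2}{4\eps^2}
 \left(\frac{\beta_0}{\eps}+K\right)+\cO(x^3)\right].
\end{equation}
We write $J^2(-e^u)=E_0\,\psi$. Since $\eps\,x\partial_x=-\partial_u$,
$\partial_u\ln E_0=-\eta$ and $\partial_u\eta=A(a_u)$, Eq.\ (\ref{eq:lin})
becomes
\begin{equation}
 \label{eq:op}
 \phi(\eta,0,\eps)=\hat\Gamma\big(\eps+\eta-A(a_u)\,\partial_\eta\big)\,\psi .
\end{equation}
Rescaling $a'$ by $\eps$ in Eq.\ (\ref{eq:I}) shows that $\eta$ is a power
series in $a_u/\eps$ and $\eps$, starting with $-c\,a_u/\eps$. Conversely,
$a_u$ is $\eps\eta$ times a power series in $\eta$ and $\eps$.

The collinear function $J_R(u,t)$, renormalized at $\mu^2=e^t$, satisfies
Eqs.\ (3.2)--(3.5) of \cite{LNSW} in their scheme 1. Writing the convolution
through its moments, this is
\begin{equation}
 \partial_tJ_R=\left[\tfrac12A(a(t))\,(u-t)+\chi(a(t),\partial_u)\right]J_R,
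 \qquad \chi(a,s)=-\tfrac12\rho\,c\,a\,{\cal H}(s)+\cO(a^2),
\end{equation}
where
\begin{equation}
 {\cal H}(s)=\frac{\d}{\d s}\ln\left[e^{2\gamma_Es}\,
 \frac{\Gamma(1+s)}{\Gamma(1-s)}\right]=-2\zeta_3s^2+\dots
\end{equation}
In minimal subtraction the equation also holds for $\eps\neq0$, and $J_R\to J$
for $t\to\infty$, where $a(t)\to0$. Define
\begin{equation}
 \tilde J=E_0^{-1/2}\exp\left[\frac12\int_t^\infty\d t'\,A(a(t'))\,(u-t')
 \right]J_R .
\end{equation}
Then $\tilde J=J_R(u,u)=1+\cO(a_u)$ at $t=u$, and $\tilde J=\psi^{1/2}$ at
$t=\infty$. In the variable $\eta'=-I_A(t)$, which runs from $\eta$ to $0$,
\begin{equation}
 \frac{\partial\tilde J}{\partial\eta'}=\frac{1}{A(a(t))}\;
 \chi\left(a(t),\,A(a_u)\,\partial_\eta+\frac{\eta'-\eta}{2}\right)\tilde J .
\end{equation}
The operator and the initial value are power series in $\eta$, $\eta'$ and
$\eps$, so $\psi$ is a power series in $\eta$ and $\eps$. At $\eps=0$ and
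fixed $\eta$, $\eta'$, both couplings vanish and the operator reduces to
multiplication by $-\frac12\rho\,{\cal H}((\eta'-\eta)/2)$. Hence
\begin{equation}
 \label{eq:psi0}
 \ln\psi\big|_{\eps=0}=2\rho\int_0^{\eta/2}\d s\,{\cal H}(s)
 =-\frac{\rho\,\zeta_3}{6}\,\eta^3+\dots
\end{equation}
The same ratio of $\Gamma$-functions occurs in the four-dimensional solution
of \cite{LNSW}. Eq.\ (\ref{eq:op}) at $\eps=0$ now gives Eq.\ (\ref{eq:phi0}).

The other terms of weight at most three contain at most two powers of $\eta$.
They are fixed by the bare two-loop function, Eqs.\ (2.3)--(2.7) of
\cite{LNSW}. Its one-loop coefficient is
\begin{equation}
 J_1=(C_F-C_A)\,e^{\eps\gamma_E}\,
 \frac{\Gamma(1+\eps)\,\Gamma^2(-\eps)}{\Gamma(2-2\eps)}\,(2-4\eps-\eps^2),
\end{equation}
and its two-loop coefficient satisfies
$2J_2-J_1^2=-c\beta_0/(4\eps^3)-cK/(4\eps^2)+\kappa/\eps+\cO(\eps^0)$, with
\begin{align}
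 \kappa&=-C_F^2\,(6\zeta_2+12\zeta_3)
 +C_FC_A\left(\tfrac{206}{27}-\tfrac23\zeta_2+16\zeta_3\right)
 -C_A^2\left(\tfrac{197}{27}-\tfrac{22}{3}\zeta_2+4\zeta_3\right)\nn\\
 &\quad-C_Fn_f\left(\tfrac{20}{27}-\tfrac23\zeta_2\right)
 +C_An_f\left(\tfrac{11}{27}-\tfrac43\zeta_2\right).
 \label{eq:kappa}
\end{align}
Through weight three we thus have
\begin{equation}
 \ln\psi=c\,x\left[\frac{1+\zeta_2}{2}+\left(1+\frac73\zeta_3\right)\eps
 \right]+\frac{\kappa\,x^2}{\eps}-\frac{\rho\,\zeta_3}{6}\,\eta^3,
\end{equation}
where $x=a_u(1+\beta_0\eta/c)$ and $x^2/\eps=-a_u\eta/c$ to this accuracy.
Expanding $\hat\Gamma(s)=1+\zeta_2s^2/2+\zeta_3s^3/3+\dots$ in Eq.\
(\ref{eq:op}) gives
\begin{equation}
 \ln\phi(\eta,0,\eps)=\ln\psi+\frac{\zeta_2}{2}\left[(\eps+\eta)^2-c\,a_u
 \right]+\frac{\zeta_3}{3}\left[(\eps+\eta)^3-(4\eps+3\eta)\,c\,a_u\right].
\end{equation}
This is Eq.\ (\ref{eq:phi3}) at $a_v=0$, with the constants (\ref{eq:k12}).

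\section{Integrals for the Splitting Function}
\label{sec:b}

We begin with the left-hand side of Eq.\ (\ref{eq:sumrule}). Let $G_1=cL+B_1$
and $G_2=cKL+B_2$. Through relative weight three,
\begin{equation}
 \frac{U}{1+b/\eps}=\left(1+\frac{\beta_0a}{\eps}\right)^{G_1/\beta_0-1}
 \left[1+\frac{G_2-2\beta_1}{2\eps}\,a^2
 -\frac{G_2\beta_0+G_1\beta_1}{3\eps^2}\,a^3\right].
\end{equation}
Integration by parts gives the integral of $a^{n-1}$ times the first factor,
\begin{equation}
 \Lambda_n=\frac{(-\eps)^n\,(n-1)!}{\prod_{i=0}^{n-1}(G_1+i\beta_0)} .
\end{equation}
The two corrections involve $\Lambda_{n+2}/\eps$ and $\Lambda_{n+3}/\eps^2$,
which are both of order $\eps^{n+1}$. Expanding their ratios to
$\Lambda_{n+1}$ in $\delta$ gives
$\langle a^n\rangle=\Lambda_n+e_{n+1}\Lambda_{n+1}$, with $e_n$ from Eq.\
(\ref{eq:en}). The left-hand side is therefore
$\sum_n(p_n+e_np_{n-1})\,\Lambda_n$.

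On the right-hand side we put $\xi=-\eps L$, so that $x=y\,e^\xi$, and
integrate over $\tau=c\,(x-y)/\eps^2$. Then
\begin{equation}
 y=\frac{\eps^2}{c}\,\nu\,\tau,\qquad x=\frac{\eps^2}{c}\,(1+\nu)\,\tau .
\end{equation}
The substitution $-caL/\eps\to\tau$ is the identity up to terms of positive
weight and a rescaling by $1+\cO(\xi)$. Order by order it changes the
integrand by total derivatives without boundary terms, so it leaves the
termwise integral unchanged.

We have $\ln(\Phi/y)=\int_v^u\d t\,I_A+I_{B+b}(v)+\ln\phi$. To the required
weight, $a(t)=X/(1-\beta_0X/\eps)+\beta_1X^3/(2\eps)$ and
$\eta=-\eps\,\tau-\eps^2\beta_0d_2\tau^2/(2c)$, where $d_k=(1+\nu)^k-\nu^k$.
Inserting Eq.\ (\ref{eq:phi3}), we obtain
$\ln(\Phi/y)=-\tau+\sum_{k\geq1}(\eps/c)^k\,T_k$ with
\begin{align}
 T_1&=-\tfrac14\beta_0d_2\tau^2+f\nu\tau,\nn\\
 T_2&=-\tfrac19\beta_0^2d_3\tau^3
 +\left(\tfrac12f\beta_0\nu^2-\tfrac14cKd_2\right)\tau^2
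 +\tfrac12\zeta_2c^2(1-\tau)^2+c\left(\tfrac12c+p_{20}\nu\right)\tau,\nn\\
 T_3&=-\tfrac1{16}\beta_0^3d_4\tau^4
 +\left[\tfrac13f\beta_0^2\nu^3-\tfrac1{18}c\,(\beta_1+4K\beta_0)\,d_3
 +\tfrac16\rho\,\zeta_3c^3\right]\tau^3
 +\tfrac13\zeta_3c^3(1-\tau)^3\nn\\
 &\quad+c\left[\tfrac12(B_2+\beta_1)\,\nu^2+\beta_0p_{20}\nu^2
 +\tfrac12c\beta_0d_2-\tfrac12\zeta_2c\beta_0d_2\,(1-\tau)\right]\tau^2\nn\\
 &\quad+c^2\left[(1+\nu)(k_2-k_1\tau)+\nu\,(s_2-s_1\tau)\right]\tau .
\end{align}
It follows that
\begin{equation}
 \int_0^\infty\frac{\d y}{y}\,\Phi=\frac{\eps^2\nu}{c}
 \sum_{k\geq0}\left(\frac\eps c\right)^kQ_k(\nu),
\end{equation}
where $Q_1$, $Q_2$ and $Q_3$ are obtained from $T_1$, $T_2+\frac12T_1^2$ and
$T_3+T_1T_2+\frac16T_1^3$ by the replacement $\tau^j\to j!$. With Eqs.\
(\ref{eq:k12}) and (\ref{eq:s}) this gives Eq.\ (\ref{eq:Q}). The constants
$s_1$ and $s_2$ occur only as $s_2-2s_1$, from which $r_{20}$ cancels, as it
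must in a process-independent quantity. Finally, we substitute $\eps=-\xi/L$
and equate the coefficients of $\xi^n$ on both sides of Eq.\
(\ref{eq:sumrule}). The result is Eq.\ (\ref{eq:master}).

\begin{thebibliography}{99}

\bibitem{MSSM} H.~P.~Nilles, Phys.\ Rept.\ {\bf 110} (1984) 1;
 H.~E.~Haber and G.~L.~Kane, Phys.\ Rept.\ {\bf 117} (1985) 75.
\bibitem{Dawson} S.~Dawson, E.~Eichten and C.~Quigg, Phys.\ Rev.\ D {\bf 31}
 (1985) 1581.
\bibitem{NLO} H.~Baer, B.~W.~Harris and M.~H.~Reno, Phys.\ Rev.\ D {\bf 57}
 (1998) 5871; W.~Beenakker {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 83} (1999)
 3780.
\bibitem{BFK} G.~Bozzi, B.~Fuks and M.~Klasen, arXiv:hep-ph/0701202.
\bibitem{SCT} G.~Sterman, Nucl.\ Phys.\ B {\bf 281} (1987) 310;
 S.~Catani and L.~Trentadue, Nucl.\ Phys.\ B {\bf 327} (1989) 323.
\bibitem{BNV} A.~Broggio, M.~Neubert and L.~Vernazza, JHEP {\bf 05} (2012)
 151; arXiv:1111.0864.
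\bibitem{FKS} J.~Fiaschi, M.~Klasen and M.~Sunder, arXiv:1911.02419.
\bibitem{BKR} L.~L.~Braseth, T.~Klungland and A.~Raklev, {\it Slepton pair
 production at next-to-leading power}, arXiv:2510.07397.
\bibitem{diag} M.~Beneke {\it et al.}, arXiv:1809.10631;
 N.~Bahjat-Abbas {\it et al.}, arXiv:1905.13710.
\bibitem{LAV} N.~A.~Lo Presti, A.~A.~Almasy and A.~Vogt, arXiv:1407.1553.
\bibitem{BVW} M.~van Beekveld, L.~Vernazza and C.~D.~White, arXiv:2109.09752.
\bibitem{BSS} M.~Beneke, M.~Schnubel and R.~Szafron, arXiv:2608.25502.
\bibitem{Bijleveld} R.~van Bijleveld {\it et al.}, arXiv:2608.14382.
\bibitem{Vogt10} A.~Vogt, arXiv:1005.1606.
\bibitem{ASV} A.~A.~Almasy, G.~Soar and A.~Vogt, arXiv:1012.3352.
\bibitem{ALV} A.~A.~Almasy, N.~A.~Lo Presti and A.~Vogt, arXiv:1511.08612.
\bibitem{BJV} A.~Broggio, S.~Jaskiewicz and L.~Vernazza, arXiv:2306.06037.
\bibitem{FR} S.~Forte and G.~Ridolfi, arXiv:hep-ph/0209154.
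\bibitem{Beneke20} M.~Beneke {\it et al.}, arXiv:2008.04943.
\bibitem{SMVV} G.~Soar, S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt,
 arXiv:0912.0369.
\bibitem{LNSW} Z.~L.~Liu, M.~Neubert, M.~Schnubel and X.~Wang,
 arXiv:2112.00018.
\bibitem{Korchemsky} G.~P.~Korchemsky, Mod.\ Phys.\ Lett.\ A {\bf 4} (1989)
 1257.
\bibitem{FP} G.~Curci, W.~Furmanski and R.~Petronzio, Nucl.\ Phys.\ B
 {\bf 175} (1980) 27; W.~Furmanski and R.~Petronzio, Phys.\ Lett.\ B {\bf 97}
 (1980) 437.
\bibitem{VMV} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, arXiv:hep-ph/0404111.
\bibitem{HNM} R.~Hamberg, W.~L.~van Neerven and T.~Matsuura, Nucl.\ Phys.\ B
 {\bf 359} (1991) 343, Erratum {\it ibid.}\ {\bf 644} (2002) 403;
 R.~V.~Harlander and W.~B.~Kilgore, arXiv:hep-ph/0201206.
\bibitem{Vogt00} A.~Vogt, arXiv:hep-ph/0010146.
\bibitem{MP} S.~Catani, M.~L.~Mangano, P.~Nason and L.~Trentadue,
 arXiv:hep-ph/9604351.
\bibitem{Falcioni} G.~Falcioni, F.~Herzog, S.~Moch and A.~Vogt,
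 arXiv:2307.04158.
\bibitem{Davies} J.~Davies {\it et al.}, arXiv:1610.07477.
\bibitem{fourloop} {\it The four-loop singlet splitting functions in QCD},
 arXiv:2612.35710.
\bibitem{DDM} C.~Duhr, F.~Dulat and B.~Mistlberger, arXiv:2001.07717.
\bibitem{Higgs} C.~Anastasiou {\it et al.}, arXiv:1411.3584.

\end{thebibliography}

\end{document}
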